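\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Proof of infinite-randomness criticality in diluted itinerant XY and Heisenberg antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the Landau-damped order-parameter theory of a site-diluted itinerant
antiferromagnet with $O(N)$ symmetry, for any $N\ge2$ and any dimension $d\ge2$. At strong
but fixed coupling we prove that the quantum phase transition lies exactly at the
percolation threshold $p_c$ and has activated dynamics. The logarithm of the susceptibility is
comparable to the size of the largest cluster, so the dynamical exponent is infinite. The
distribution of the logarithm of the local susceptibility broadens at least linearly with
system size, and the Griffiths dynamical exponent diverges at least as $(p_c-p)^{-2}$. The
proof rests on two-sided bounds that hold for every connected cluster, whatever its shape.
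It uses neither a large-$N$ limit nor a strong-disorder approximation.
\end{abstract}

\maketitle

How quenched disorder affects a quantum phase transition depends on the dynamics of rare,
locally ordered regions. Three cases can be distinguished \cite{Vojta06}. In the first, the
relaxation time of a region grows as a power of its volume. Large regions are then too rare
to matter, and the critical point obeys conventional power-law scaling. In the second, the
relaxation time grows exponentially with the volume. This produces power-law Griffiths
singularities and is associated with infinite-randomness critical points, at which the
logarithm of the time scale is a power of the length, $\ln\tau\sim L^\psi$. The standard
examples are the random transverse-field Ising models \cite{Fisher,Motrunich}. In the third
case a finite region freezes by itself, and the transition is smeared.

The itinerant antiferromagnet \cite{Hertz} has long been a test of this picture. Sknepnek
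and Vojta \cite{SV} simulated a three-dimensional version with Ising symmetry and reported
activated scaling with $\psi\approx0.39$. They left the XY and Heisenberg cases open. Later
work placed the Ising problem in the third class \cite{Smear}, so that an infinite-randomness
critical point is now expected only for continuous symmetry. For that case, Vojta and
Schmalian obtained an exponentially small gap for a compact droplet from scaling arguments
and at $N=\infty$ \cite{VS}. A strong-disorder renormalization group then predicted an
infinite-randomness fixed point \cite{HKV}, and large-$N$ numerics in one and two
dimensions support it \cite{Numerics}. Transitions at the percolation threshold were analyzed by
Senthil and Sachdev for Ising spins \cite{SS}, and later for undamped and damped rotors
\cite{PercRotor}. The scenario proved below, including the identification of $\psi$ with
a fractal dimension, is the one suggested by these works.

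At finite $N$, that scenario assumes that an arbitrarily large and tenuous cluster moves as a
single rigid rotor. The usual rigorous tools do not give this. Infrared bounds \cite{FILS} need
spatial reflection symmetry, and Ginibre's inequality \cite{Ginibre} is unavailable for
$N\ge3$. Proofs of order that relax the symmetry requirement
\cite{Balaban,Garban,Hubbard} concern regular lattices or supercritical environments. To our
knowledge, none covers Heisenberg spins at fixed coupling up to the percolation threshold.

In this Letter we prove the rigid-rotor property for all $N\ge2$ and all connected clusters, and
we determine the logarithm of the cluster susceptibility up to a constant factor. This
establishes a sharp transition with $z=\infty$ for the three-dimensional XY and Heisenberg
theories. The transition is the one tuned by dilution at strong coupling. We first define the
model and state the results, and then give the proofs.

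Landau damping contributes a term $|\omega|$ to the inverse propagator of the staggered
magnetization. Reference \cite{SV} replaced it by two time-like dimensions. We keep it, in the
form of an inverse-square interaction in imaginary time. Let $G$ be a finite graph of degree
at most $\Delta$, and let $\tau$ run over a circle of $\beta$ time slices, with $\beta$
even. The spins $S_x(\tau)$ are unit vectors in $\mathbb R^N$, with weight $e^{-H}$ and
\begin{equation}
H=-\sum_{\langle xy\rangle,\tau}J_{xy}\,S_x(\tau)\cdot S_y(\tau)
  -\sum_x\alpha_x\sum_{\{\tau,\tau'\}}\kappa(\tau-\tau')\,S_x(\tau)\cdot S_x(\tau'),
\qquad \kappa(\tau)=\sum_{j\in\mathbb Z}\frac1{(\tau+j\beta)^2}.
\label{eq:H}
\end{equation}
The last sum in $H$ is over pairs of distinct times. By strong coupling we mean
$K\le J_{xy},\alpha_x\le K^2$ for a large number $K$. The susceptibility is
$\chi_{xy}=\sum_\tau\langle S_x(0)\cdot S_y(\tau)\rangle$. The letters $c$ and $C$ denote positive
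constants that may change from line to line and depend only on $N$ and $\Delta$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $N\ge2$ and $0<\varepsilon\le1/12$. There is
$K_0(N,\Delta,\varepsilon)$ such that the following holds for $K\ge K_0$. Let $G$ be connected
and put $A=\sum_x\alpha_x$. Then, for all sufficiently large $\beta$ and all sites $x,y$,}
\begin{eqnarray}
\langle|S_x(0)-S_y(0)|^2\rangle&\le&\varepsilon, \label{eq:lock}\\
\langle S_x(0)\cdot S_y(\tau)\rangle&\ge&1/2\quad\text{for }|\tau|\le e^{cA}, \label{eq:slow}\\
e^{cA}\ \le\ \chi_{xy}&\le&e^{CA}. \label{eq:chi}
\end{eqnarray}

Now occupy each site of the cube $\{-L,\dots,L\}^d$, $d\ge2$, independently with probability $p$.
Let $G$ be the graph of occupied sites, with uniform couplings $J,\alpha\in[K,K^2]$ and
$K\ge K_0(N,2d,\varepsilon)$. Vacancies carry $S=0$. We take $\beta\to\infty$ first, along any
sequence on which the correlations and susceptibilities converge. Write $[\,\cdot\,]$ for the disorder average,
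$\chi_L=(2L+1)^{-d}\sum_{x,y}\chi_{xy}$ for the susceptibility per site, and $M_L$ for the size of
the largest cluster.

\medskip\noindent\textbf{Theorem 2.} \emph{(a) For every $p$ and $L$,}
\begin{equation}
(1-\varepsilon)\,\mathbb P_p(x\leftrightarrow y)\le[\langle S_x(0)\cdot S_y(0)\rangle]\le\mathbb P_p(x\leftrightarrow y),
\end{equation}
\emph{where $x\leftrightarrow y$ means that $x$ and $y$ lie in one cluster. As $L\to\infty$ there is
long-range order for $p>p_c$ and exponential decay for $p<p_c$.}

\emph{(b) Every nonempty sample satisfies}
\begin{equation}
c\alpha M_L-d\ln(2L+1)\le\ln\chi_L\le C\alpha M_L+d\ln(2L+1).
\label{eq:activated}
\end{equation}
\emph{At $p_c$, for each $\delta>0$ there is $c_\delta>0$ such that $\ln\chi_L\ge c_\delta\alpha L$
with probability at least $1-\delta$ for all large $L$. In particular $z=\infty$.}

\emph{(c) At $p_c$, given that the origin is occupied, the mean and the standard deviation of
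$\ln\chi_{00}$ are both at least $c\alpha L$ for large $L$. Moreover,
$[\langle S_0(0)\cdot S_0(\tau)\rangle]\ge c/\ln\tau$ whenever $\tau\ge3$ and $L\ge C\ln\tau$.}

\emph{(d) Let $0<p<p_c$ and $L=\infty$. Let $\zeta(p)>0$ be the exponential decay rate of the
cluster-size distribution. Every limit point $z'$ of $-d\ln s/\ln\mathbb P_p(\chi_{00}\ge s)$ as
$s\to\infty$ obeys}
\begin{equation}
\frac{c\alpha}{\zeta(p)}\le z'\le\frac{C\alpha}{\zeta(p)},\qquad
\zeta(p)\le\frac{2d\,(p_c-p)^2}{p(1-p)} .
\label{eq:griffiths}
\end{equation}

By (\ref{eq:activated}), $\psi$ equals the exponent $D_f$ in $M_L\sim L^{D_f}$ whenever either
exponent exists. In three dimensions the numerical value is $D_f\approx2.52$ \cite{Xu}. The
transition there is continuous, by (a) and the recent proof that critical site percolation on
$\mathbb Z^3$ has no infinite cluster \cite{OpenAI}. Neither fact is used below.

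The main task is to prove (\ref{eq:lock}). The average of many spins hardly changes over very
long times, because of the damping. The mean torque between two distant averages almost vanishes
over such times, because the couplings are ferromagnetic. Together these facts force the two
averages to be parallel. A direct bound on the torque would need a time exponential in the
distance, which is too long. We shorten it by using the alignment already known on smaller scales.

We begin with a way of keeping track of unlikely events. A family of observables $f(\tau)\ge0$ is
\emph{$(u,t)$-small} if
\begin{equation}
\Big\langle\exp\Big(t\sum_{\tau\in X}f(\tau)\Big)\Big\rangle\le e^{tu|X|}
\quad\text{for every set $X$ of times.}
\end{equation}
For $m\le\beta$, cut the time circle into arcs with lengths in $[m,2m)$, which we call
\emph{windows}. Events $E_I$, one for each window $I$, are \emph{$\rho$-rare} if any $q$ of them
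occur together with probability at most $\rho^q$. We use four rules.

(R1) If $f$ is $(u,t)$-small, then $\langle f(\tau)\rangle\le u$, and $t$ may be lowered. This is
Jensen's inequality.

(R2) If $f_1,\dots,f_q$ are $(u_i,t)$-small, their sum is $(\sum u_i,t/q)$-small. A convex
combination with weights $\lambda_i$ is $(\sum\lambda_iu_i,t)$-small. This is H\"older's inequality.

(R3) If $f$ is $(u,t)$-small, the events that its mean over $I$ is at least $u+\delta$ are
$e^{-t\delta m}$-rare. This is Chebyshev's inequality.

(R4) If the $E_I$ are $\rho$-rare, the indicator that $E_I$ occurs for the window containing $\tau$
is $(2\rho,1/(2m))$-small. To see this, put $s_I=|X\cap I|/(2m)\le1$, use
$\exp(s_I\mathbf 1_{E_I})\le1+2s_I\mathbf 1_{E_I}$, and expand the product over windows.

Three estimates feed these rules. The first controls fluctuations in time.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\Psi=\sum_x\lambda_xS_x$ and
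$\sigma=\sum_x\lambda_x^2/\alpha_x$. Then
$\langle|\Psi(0)-\Psi(\tau)|^2\rangle\le C\sigma\ln(2+|\tau|)$. For $m\ge2$, the events that
$|\Psi(\tau)-\Psi(\tau')|>\delta$ for some $\tau,\tau'\in I$ are
$8Nm^2\exp(-c\delta^2/(\sigma\ln m))$-rare.}

\smallskip\noindent\emph{Proof.} Regard a whole time slice $(\sqrt{\alpha_x}S_x)_x$ as one vector
spin, and put the spatial bonds into its a priori measure. The result is a ring with the
reflection-positive coupling $\kappa$. Gaussian domination \cite{FILS} holds for such a ring with
any a priori measure, and it states the following. Put
\[
\mathcal E(g)=\sum_x\alpha_x\sum_{\{\tau,\tau'\}}\kappa(\tau-\tau')|g_x(\tau)-g_x(\tau')|^2 .
\]
If a linear functional satisfies $F(g)^2\le v\,\mathcal E(g)$ for all fields $g$, then
$\langle e^{tF(S)}\rangle\le e^{t^2v/2}$.

Let $g$ be a real function on an arc $I$ of at most $2m$ times, and let $\tau\in I$. Halve $I$
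repeatedly to obtain arcs $I=I_0\supset I_1\supset\dots\supset\{\tau\}$. The means of $g$ on $I_j$ and
$I_{j+1}$ have squared difference at most $C\sum(g(s)-g(s'))^2/(s-s')^2$, where $s\in I_{j+1}$ and
$s'\in I_j\setminus I_{j+1}$. These sets of pairs are disjoint for different $j$. The Schwarz
inequality therefore gives, for $\tau,\tau'\in I$,
\[
(g(\tau)-g(\tau'))^2\le C\ln m\sum_{\{s,s'\}\subset I}\kappa(s-s')(g(s)-g(s'))^2 .
\]
Take $q$ disjoint arcs, two times $\tau_i,\tau_i'$ in each, and unit vectors $e_i$. By the last
bound and the Schwarz inequality, $F=\sum_ie_i\cdot(\Psi(\tau_i)-\Psi(\tau_i'))$ has
$v\le Cq\sigma\ln m$. The case $q=1$ gives the first claim. For the second, there are at most $8Nm^2$
choices per window of two times and a signed coordinate vector. If the event occurs in $q$ windows,
one choice gives $F\ge q\delta/\sqrt N$, and Chebyshev's inequality applies. \hfill$\square$

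\medskip
The other two estimates use a familiar embedding \cite{Embed}. Fix a plane in spin space and
write the projection of a spin onto it as a complex number $w=re^{i\varphi}$. Condition on all
moduli $r$ and all components normal to the plane. The angles then form an XY ferromagnet, in
which each coupling of (\ref{eq:H}) is multiplied by the moduli at its two ends. Call the new
couplings $\hat J$. For each bond expand
\[
e^{\hat J\cos\nabla\varphi}=\prod_e\sum_{n_e\ge0}\frac{(\hat J/2)^{n_e}}{n_e!}\,e^{in_e\nabla_e\varphi},
\]
where $e$ runs over its two orientations. Integration over the angles leaves nonnegative weights on
source-free currents $n$. Let $\mathsf E$ be the normalized average over these currents. For
nonnegative integers $\nu=(\nu_e)$, a shift of the summation variables gives
\begin{equation}
\big\langle e^{i\sum_e\nu_e\nabla_e\varphi}\big\rangle_{\rm XY}=\mathsf E F_\nu,\qquad
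F_\nu=\prod_e(2/\hat J_e)^{\nu_e}\,n_e(n_e-1)\cdots(n_e-\nu_e+1).
\label{eq:current}
\end{equation}
In particular $0\le\mathsf EF_\nu\le1$.

\medskip\noindent\textbf{Lemma 2.} \emph{Given $\delta,\rho>0$, if $K$ is large enough, then for every
edge $xy$ the events $|S_x(\tau)-S_y(\tau)|>\delta$ are $\rho$-rare with $m=1$.}

\smallskip\noindent\emph{Proof.} Let $O$ be a rotation in a plane. Replacing $S_x\cdot S_y$ by
$S_x\cdot OS_y$ at the times in a set $X$ multiplies the weight of each current by a phase. Hence
\[
\Big\langle\exp\Big(J_{xy}\sum_{\tau\in X}S_x(\tau)\cdot(O-1)S_y(\tau)\Big)\Big\rangle\le1 .
\]
If $|S-S'|\ge\delta$, a planar rotation taking $S'$ to $S$ has $S\cdot(O-1)S'\ge\delta^2/2$. By
compactness there is a list of $q=q(N,\delta)$ planar rotations such that, for every such pair, one of
them gives at least $\delta^2/4$. If the event occurs at all times in $X$, one rotation serves at least
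$|X|/q$ of these times. The probability is thus at most $q\,2^{|X|}e^{-K\delta^2|X|/(4q)}$.
\hfill$\square$

\medskip
From now on fix a self-avoiding path in $G$ and label its sites by consecutive integers. The
\emph{length} of a product of bilinears $w_i^*w_j$ is the sum of their distances $|i-j|$. The
\emph{norm} of a polynomial in the bilinears is the sum of the absolute values of its coefficients.
The next lemma extends the diamagnetic inequality \cite{Dia} from the torque on a bond to such polynomials.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $B$ be a segment of the path. Let $Q$ be a polynomial in
the equal-time bilinears of $B$, with real coefficients and norm at most $\Gamma$, where $\Gamma\ge1$.
Suppose its monomials have length at most $R$. Put $f(\tau)=\mathrm{Im}\,Q(\tau)$ if $r_i(\tau)\ge\eta$
for all $i\in B$, and $f(\tau)=0$ otherwise. Let $W=(1+2R/\eta^2)^R$ and $\delta\le1$. Then the events
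that the mean of $f$ over $I$ has modulus at least $\delta$ are
$2\exp(-m\delta^2/(8\Gamma^2W))$-rare.}

\smallskip\noindent\emph{Proof.} Fix a set $X$ of times and signs $s_\tau$. Condition as above, and
drop the times at which some $r_i<\eta$. At the other times the bonds of $B$ have $\hat J\ge\eta^2$.
Each monomial is a number in $[0,1]$ times $e^{i\sum\nu_e\nabla_e\varphi}$, with $\nu$ supported on these
bonds and $\sum\nu_e\le R$. Its complex conjugate has the same form with the orientations reversed.
Different times involve disjoint bonds. Since $\mathrm{Im}\,Q=(Q-Q^*)/2i$, Eq.~(\ref{eq:current}) yields
\begin{equation}
\Big\langle\prod_\tau(1+ts_\tau f(\tau))\Big\rangle_{\rm XY}
=\mathsf E\prod_\tau(1-its_\tau Y_\tau)\le\mathsf E\prod_\tau(1+t^2Y_\tau^2).
\label{eq:wick}
\end{equation}
Here $Y_\tau$ is a \emph{real} linear combination of the $F_\nu$ at time $\tau$, with norm at most $\Gamma$.

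Write $(n)_a=n(n-1)\cdots(n-a+1)$. The identity
$(n)_a(n)_b=\sum_j\binom aj\binom bj j!\,(n)_{a+b-j}$ expresses $F_\nu F_{\nu'}$ as a nonnegative
combination of $F$'s, with coefficient sum at most $\prod_e(1+2\nu_e'/\hat J_e)^{\nu_e}\le W$.
So $Y_\tau^2$ is a combination of $F$'s with norm at most $\Gamma^2W$. A product of $F$'s at different
times is again an $F$, and has mean in $[0,1]$. Thus (\ref{eq:wick}) is at most
$(1+t^2\Gamma^2W)^{|X|}$.

We have $|f|\le\Gamma$, and $e^y\le(1+y)e^{y^2}$ for $|y|\le1/2$. For $0\le t\Gamma\le1/2$ it follows that
\[
\Big\langle\exp\Big(t\sum_{\tau\in X}s_\tau f(\tau)\Big)\Big\rangle\le e^{2t^2\Gamma^2W|X|}.
\]
Take $t=\delta/(4\Gamma^2W)$, let $X$ be a union of windows, and sum Chebyshev's bound over one sign per
window. \hfill$\square$

\medskip
We now turn to the induction over length scales. A \emph{block} $B$ of level $k$ consists of $2^k$
consecutive sites of the path. Its halves are $B_-$ and $B_+$, its mean spin is $\Phi_B$, and a hat denotes
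the direction of a vector. The \emph{descendants} of $B$ are the blocks obtained by repeated halving. With
$k^*=\max(k,k_0)$, set
\begin{equation}
\varepsilon_0=\frac1{100\sqrt N},\quad \theta_k=2^{-k^*/10},\quad u_k=e^{-(k^*)^3},\quad
m_k=\big\lceil K^{2^{k/3}}\big\rceil,\quad t_k=\frac1{2q_0m_k},
\end{equation}
where $q_0=5+N(N-1)/2$. We take $k_0$ so large that $\sum_k\theta_k$ and $\sum_ku_k$ are below both
$\varepsilon_0/10$ and $\varepsilon/100$. The inequalities asserted below for $k>k_0$ hold after a further
increase of $k_0$, uniformly in $K\ge3$. The number $K_0$ is chosen last.

A block of level $k\ge1$ is \emph{good} at time $\tau$ if
\begin{equation}
|\Phi_{B_\pm}|\ge1-\varepsilon_0\quad\text{and}\quad|\hat\Phi_{B_-}-\hat\Phi_{B_+}|\le\theta_k ,
\end{equation}
and \emph{bad} otherwise. In a good block, $\hat\Phi_B$ is within $\theta_k$ of both $\hat\Phi_{B_\pm}$.

\medskip\noindent\textbf{Lemma 4.} \emph{If $K\ge K_0$ and $\beta\ge m_k$, the indicator that a given block
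of level $k$ is bad is $(u_k,t_k)$-small.}

\smallskip\noindent\emph{Proof.} For $k\le k_0$, a block is good if all its neighboring spins differ by at
most $2^{-k_0}\theta_{k_0}/10$. Lemma 2, (R4) and (R2) give the claim for large $K$, since $t_k\le1/K$.

Let $k>k_0$ and assume the claim for lower levels. Write $n=2^k$ and $\delta=\theta_k/(20N)$, and use
windows with $m=m_k$. We will need
\begin{equation}
mt_{k-1}\ge cK^{n^{1/3}/5}.
\label{eq:sep}
\end{equation}
The descendants of $B$ of level $j_0=\lfloor k/4\rfloor$ are called \emph{cells}. Each has at most $n^{1/4}$
sites.

\emph{Step 1: a short polynomial for the torque.} Fix a coordinate plane, and let $w_b$ be the mean of $w_i$
over a block $b$. The component of $\Phi_{B_-}\wedge\Phi_{B_+}$ in this plane is
$T=\mathrm{Im}(w_{B_-}^*w_{B_+})$. For cells $b\subset B_-$ and $b'\subset B_+$, let
$b=b_0,b_1,\dots,b_q=b'$ be the consecutive cells from one to the other. Put
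$z_s=w_{b_{s-1}}^*w_{b_s}$ and $y_s=|w_{b_s}|^2$. For an integer $D$ define
\begin{equation}
\mathcal L(z)=-\sum_{a=1}^D\frac{(1-z)^a}a,\qquad
U=\sum_{s=1}^q\big(\mathcal L(z_s)-\mathcal L(y_{s-1})\big),\qquad
Q_{bb'}=y_0\sum_{a=0}^D\frac{U^a}{a!}.
\label{eq:Q}
\end{equation}
Let $Q$ be the average of $Q_{bb'}$ over $b$ and $b'$.

Suppose that all cell spins $\Phi_b$ are within $3\varepsilon_0$ of a unit vector whose projection $w_\circ$
onto the plane has $|w_\circ|\ge N^{-1/2}$. Then $w_{b_s}=w_\circ(1+\xi_s)$ with $|\xi_s|\le0.03$. Hence
$|1-z_s|$ and $|1-y_s|$ are at most $1-1/(2N)$. For the principal logarithm,
\[
\ln z_s-\ln y_{s-1}=\ln(1+\xi_s)-\ln(1+\xi_{s-1}).
\]
The sum over $s$ telescopes to $\ln(w_{b'}/w_b)$, which has modulus less than $1/2$. It differs from $U$ by
at most $4Nn(1-1/(2N))^D$. Also $y_0\,w_{b'}/w_b=w_b^*w_{b'}$. Taking $D=\lceil Ck\rceil$ with $C$ large, we obtain
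\begin{equation}
|T-\mathrm{Im}\,Q|\le\delta .
\label{eq:approx}
\end{equation}
Each $z_s$ and $y_s$ has norm one and length at most $2n^{1/4}$. So $Q$ has real coefficients, degree at
most $D^2+1$ in the bilinears, and norm at most $e\,(n2^{D+2})^D$. In Lemma 3 we may therefore take
\begin{equation}
\Gamma=e^{Ck^2},\qquad R=Ck^2n^{1/4},\qquad \eta=K^{-N}e^{-k^3},\qquad
\ln W\le Ck^5n^{1/4}\ln K .
\label{eq:cost}
\end{equation}
The purpose of (\ref{eq:Q}) is that $R$ is much smaller than the distance $n$. This makes $W\ll m$.

\emph{Step 2: exceptional windows.} We list $q_0$ families of events and show that each is
$e^{-2k^3}$-rare.

(i) The vector $\Phi_{B_-}$ varies by more than $\delta$ within the window, or likewise $\Phi_{B_+}$.
Lemma 1 applies with $\sigma\le2/(nK)$. Its exponent is at least $cn^{7/15}K/\ln K$, whereas
$\ln m\le2n^{1/3}\ln K$. This gives the required bound.

(ii) The window mean of $1-|\Phi_{B_-}|$ is at least $\varepsilon_0/2$, or likewise for $B_+$. For a block $b$
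of level $j$ put $\ell_b=\frac12(|\Phi_{b_-}|+|\Phi_{b_+}|)-|\Phi_b|$. Then
$0\le\ell_b\le\theta_j+\mathbf 1[b\text{ bad}]$. By telescoping, $1-|\Phi_{B_\pm}|$ is the sum over
$1\le j<k$ of the average of $\ell_b$ over the level-$j$ descendants of $B$ inside $B_\pm$. By (R2) it is
$(\varepsilon_0/5,t_{k-1}/k)$-small. Now use (R3) and (\ref{eq:sep}).

(iii) The fraction of incoherent times in the window is at least $\delta/\Gamma$. Here a time is
\emph{coherent} if three conditions hold: all descendants of $B$ of levels $j_0+1,\dots,k-1$ are good; the
block of level $k-1$ in the center of $B$ is good; and $r_i\ge\eta$ for all $i\in B$ in all coordinate planes.

Given all other spins, a spin has density proportional to $e^{h\cdot S}$ with $|h|\le(\Delta+4)K^2$. This
density is at most $CK^{2N}$. The conditional probability of $r_i<\eta$ is therefore at most
$CK^{2N}\eta^2=Ce^{-2k^3}$. These events are $Ce^{-2k^3}$-rare with windows of length one. By (R4), (R2)
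and the induction hypothesis, the indicator of incoherence is $(Cne^{-k^3/64},\,t_{k-1}/(Cn))$-small. Since
$\delta/\Gamma\ge e^{-Ck^2}$, we have $Cne^{-k^3/64}\le\delta/(2\Gamma)$. Again (R3) and (\ref{eq:sep}) give the bound.

(iv) For a given coordinate plane, the window mean of the function $f$ of Lemma 3, built from $Q$, has
modulus at least $\delta$. By (\ref{eq:cost}), $m\delta^2/(8\Gamma^2W)\ge K^{n^{1/3}/2}$, which is more than enough.

\emph{Step 3: the other windows.} Suppose that none of these events occurs in $I$. By (i) and (ii),
$|\Phi_{B_\pm}|\ge1-\varepsilon_0$ throughout $I$, and each $\hat\Phi_{B_\pm}$ varies by at most $3\delta$.
By (iii) there is a coherent time $\tau_0\in I$. Put $e=\hat\Phi_{B_-}(\tau_0)$, and choose a coordinate $\mu$
with $|e^\mu|\ge N^{-1/2}$.

Consider any coherent time in $I$. Each cell has $|\Phi_b|\ge1-\varepsilon_0$, and its direction is within
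$\sum_j\theta_j$ of the direction of the half that contains it. The central block gives
$|\hat\Phi_{B_-}-\hat\Phi_{B_+}|\le3\theta_{k-1}$. All cell spins are therefore within $3\varepsilon_0$ of $e$.
Thus (\ref{eq:approx}) holds in every plane $(\mu,\mu')$, and $f=\mathrm{Im}\,Q$. At incoherent times
$|T-f|\le2\Gamma$.

By (iii) and (iv), the window mean of $T$ has modulus at most $4\delta$. By (i), $T$ varies by at most
$2\delta$, so $|T(\tau_0)|\le6\delta$. With $v=\Phi_{B_+}(\tau_0)$ this gives
\[
|e^\mu v^{\mu'}-e^{\mu'}v^\mu|\le7\delta\quad\text{for all }\mu'.
\]
Hence $v$ is within $7N\delta$ of the line through $e$. It is also within $3\varepsilon_0$ of $e$, so
$|\hat v-e|\le11N\delta$. At every time in $I$ we conclude that
$|\hat\Phi_{B_-}-\hat\Phi_{B_+}|\le11N\delta+6\delta\le\theta_k$.

So $B$ is good throughout $I$. By (R4) and (R2), the indicator that $B$ is bad is
$(2q_0e^{-2k^3},t_k)$-small, and $2q_0e^{-2k^3}\le u_k$. \hfill$\square$

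\medskip
To prove (\ref{eq:lock}), join $x\ne y$ by a self-avoiding path. Let $2^k$ be the largest power of two not
exceeding its number of sites. The first $2^k$ sites and the last $2^k$ sites form two blocks that share a
site. A spin in either block is within $\sum\theta_j$ of the direction of that block, unless one of the $k$
nested blocks between them is bad. By Lemma 4 and (R1), the exception has probability at most $\sum u_j$.
Four such comparisons give
\[
\langle|S_x-S_y|^2\rangle\le\Big(4\sum\theta_j\Big)^2+16\sum u_j\le\varepsilon .
\]

Next let $\Psi=A^{-1}\sum_x\alpha_xS_x$, for which $\sigma=1/A$. By (\ref{eq:lock}) and convexity,
$\langle|S_x-\Psi|^2\rangle\le\varepsilon$. Lemma 1 then gives
\[
\langle|S_x(0)-S_y(\tau)|^2\rangle\le6\varepsilon+CA^{-1}\ln(2+|\tau|),
\]
which proves (\ref{eq:slow}). All two-point correlations are nonnegative by (\ref{eq:current}), so the
lower bound in (\ref{eq:chi}) follows.

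For the upper bound, condition on a plane once more. By Ginibre's inequality \cite{Ginibre}, XY correlations
increase with the couplings. Raise the time-like couplings to $\alpha_x\kappa$ and the spatial ones to infinity.
This gives
\[
\langle S_x(0)\cdot S_y(\tau)\rangle\le\tfrac N2\,g(\tau),
\]
where $g(\tau)=\langle\cos(\varphi_0-\varphi_\tau)\rangle$ belongs to a single XY ring with coupling $A\kappa$.
Its susceptibility $\chi=\sum_\tau g(\tau)$ is expected to grow exponentially in $A$ \cite{Kosterlitz}. We derive
the bound $\chi\le e^{CA}$ by a Mermin-type argument \cite{Mermin}, using two known inequalities for plane
rotators. The Gaussian inequality \cite{Bricmont} gives $\langle Z^4\rangle\le3\langle Z^2\rangle^2$ for any
nonnegative combination $Z$ of the $\cos\varphi_s$, or of the $\sin\varphi_s$. The Aizenman--Simon inequality
\cite{AS} gives
\begin{equation}
g(\tau)\le\sum_{|s|\le M<|s'|}g(s)\,A\kappa(s-s')\,g(\tau-s')\qquad(|\tau|>M).
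\label{eq:simon}
\end{equation}
All scales used below are at most $e^{CA}$. Since $\chi\le\beta$, we may assume that $\beta$ is more than ten
times the largest of them.

Suppose that, for some integer $\ell\ge1$ and some $u\le1$,
\begin{equation}
\sum_{0\le s<M}g(s)\le uM\qquad\text{for all }\ell\le M\le\beta/2 .
\label{eq:hyp}
\end{equation}
Let $\Phi_t=\ell^{-1}\sum_{t\le s<t+\ell}e^{i\varphi_s}$. Then $\langle|\Phi_t|^2\rangle\le2u$ and
$\langle|\Phi_t|^4\rangle\le12u^2$. For $h\ge1$ put $\ell'=\ell e^h$ and
$f(s)=\min\{1,h^{-1}\ln_+(\ell'/|s|)\}$. Summing the squared differences of the logarithm gives
\[
\sum_{s'}(f(s')-f(s'+s))^2\le Ch^{-2}\min\{s^2/\ell,\ s,\ \ell'\}\qquad(1\le s\le\beta/2).
\]
Let $\partial=\sum_sf(s)\,\partial/\partial\varphi_s$, and let $H$ now be the energy of the ring. Integration by
parts gives $\langle\partial F\rangle=\langle F\,\partial H\rangle$ for any $F$. In particular,
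\[
\langle(\partial H)^2\rangle=\langle\partial^2H\rangle
\le\frac{CA}{h^2}\sum_{1\le s\le\beta/2}\frac{g(s)}{s^2}\min\{s^2/\ell,s,\ell'\}\le\frac{CAu}h ,
\]
where the last step applies (\ref{eq:hyp}) on dyadic intervals. Take $F=\mathrm{Im}(\Phi_t^*\Phi_0)$ with
$2\ell'\le t\le\beta/2$, so that $\partial F=\mathrm{Re}(\Phi_t^*\Phi_0)$. The Schwarz inequality yields
\[
\langle\mathrm{Re}\,\Phi_t^*\Phi_0\rangle\le Cu\sqrt{Au/h}\le u/8\qquad\text{for }h=C(Au+1).
\]
The left side is an average of $g$ over times within $\ell$ of $t$. Summing over $t$ gives
$\sum_{0\le s<M}g(s)\le5\ell'+uM/8$. Thus (\ref{eq:hyp}) holds with $u/2$ and $\lceil20\ell'/u\rceil$ in place
of $u$ and $\ell$. Starting from $u=\ell=1$, after $j$ steps we reach $u=2^{-j}$ at a scale $\ell_j$ with
$\ln\ell_j\le C(A+j^2)$.

Summing (\ref{eq:simon}) over $\tau$ gives $\chi\le2M+1+\phi_M\chi$, where
\[
\phi_M\le CA\sum_{|s|\le M}\frac{g(s)}{M-|s|+1}.
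\]
The average of this bound over $\ell_j\le M<2\ell_j$ is at most $CA2^{-j}(A+j^2)$. That is below $1/2$ for
$j=\lceil3\log_2A+C\rceil$. For some such $M$ we therefore have $\chi\le2(2M+1)\le e^{CA}$. This completes the
proof of Theorem 1.

It remains to average over the disorder. We use the following standard facts about site percolation \cite{Perc}.
For $p>p_c$ the infinite cluster is unique, and its density satisfies $P_\infty(p)\ge c(p-p_c)$. For $p<p_c$ the
cluster $\mathcal C$ of the origin has $\mathbb P_p(|\mathcal C|\ge n)=e^{-\zeta(p)n+o(n)}$ with $\zeta(p)>0$.
At $p_c$, an $n\times3n\times\dots\times3n$ box is crossed in the short direction with probability at least $c$.
Also at $p_c$, the expected number of boundary sites of a centered cube that are joined to the origin inside it is
at least $c$.

Different clusters are independent, so Theorem 1 applies to each with $A$ equal to $\alpha$ times its size.
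Equation (\ref{eq:lock}) gives part (a), and (\ref{eq:chi}) gives (\ref{eq:activated}). The sample contains as many
disjoint crossing boxes as we wish if $n$ is a small multiple of $L$. Hence $M_L\ge c_\delta L$ with probability at
least $1-\delta$ at $p_c$, which proves (b).

Summing the last percolation fact over concentric cubes shows that the cluster of the origin in the sample has mean
size at least $cL$. By (\ref{eq:chi}), the mean of $\ln\chi_{00}$ is at least $c\alpha L$. An occupied origin is
isolated with probability $(1-p_c)^{2d}$, and then $\ln\chi_{00}\le C\alpha$. So the standard deviation is also at
least $c\alpha L$.

The remaining claims follow from a change of measure of the kind used by Newman \cite{Newman}. Whether
$|\mathcal C|\ge n$ can be decided by inspecting $2dn$ sites one after another. For $p'>p_c$, the Schwarz inequality
applied to the likelihood ratio of these inspections gives
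\begin{equation}
P_\infty(p')^2\le\mathbb P_p(|\mathcal C|\ge n)\,\exp\frac{2dn\,(p'-p)^2}{p(1-p)} .
\end{equation}
For $p=p_c$ and $p'=p_c+cn^{-1/2}$ this gives $\mathbb P_{p_c}(|\mathcal C|\ge n)\ge c/n$. The same bound holds for the
cluster inside the sample if $L\ge n$. Together with (\ref{eq:slow}) and $n=\lceil C\ln\tau\rceil$, it completes (c).
For $p<p_c$, letting $n\to\infty$ and then $p'\downarrow p_c$ gives the bound on $\zeta$ in (\ref{eq:griffiths}).
Finally, by (\ref{eq:chi}), $\mathbb P_p(\chi_{00}\ge s)$ lies between $s^{-\zeta/(c\alpha)+o(1)}$ and
$s^{-\zeta/(C\alpha)+o(1)}$. This proves (d).

To summarize, the diluted itinerant antiferromagnet with XY or Heisenberg symmetry has a sharp quantum phase
transition at $p_c$ for all sufficiently strong couplings, in three dimensions as in every $d\ge2$. Its equal-time
correlations are those of percolation. Its dynamics is activated, with a broadening distribution of local
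susceptibilities and a diverging Griffiths exponent. Two comments are in order. First, Theorem 1 allows arbitrary
couplings in $[K,K^2]$. It shows that the logarithm of a cluster susceptibility is, up to a constant factor, the sum of
the damping constants of its sites. Additivity of the damping is also the basis of the strong-disorder renormalization
group \cite{HKV}. Second, our proof does not reach the generic transition, which is tuned by the coupling at fixed
$p>p_c$ and is the counterpart of the one simulated in Ref.~\cite{SV}. Theorem 2 only shows that its critical coupling
stays bounded as $p\downarrow p_c$. Whether that transition is also activated at finite $N$ is not decided here.

\end{document}
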